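\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{cor}[theorem]{{\sc Corollary}}
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{prop}[theorem]{{\sc Proposition}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\ba}{\mathbf{a}}
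\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\wick}[1]{{:}\,#1\,{:}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\renewcommand{\rho}{\varrho}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A de Jong theorem without independence]{An invariance principle and a de Jong theorem for Hoeffding spaces of dependent random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hoeffding spaces of a family of random variables can be defined without independence, as the successive orthogonal complements of the spaces spanned by functions of at most $p$ coordinates. We prove that they still behave like Wiener chaoses if the family has a finite state space, has summable cumulants and is nondegenerate. We construct a linear isometry that maps the $p$-th Hoeffding space into the $p$-th Wiener chaos, and we show that it asymptotically preserves the joint law of functionals with small influences. This extends the invariance principle of Rotar' and of Mossel, O'Donnell and Oleszkiewicz to dependent variables. We deduce de Jong's fourth moment theorem in every order, its converse, its multivariate version and the universality of Gaussian homogeneous sums. We also prove a Berry--Esseen bound with a polynomial rate. The results apply to positive finite Markov chains and to the Ising model on $\Z^d$ at every non-critical temperature.
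\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
In \cite{Doe26}, D\"obler identifies the Hoeffding decomposition as the chaos decomposition of a product probability space. He illustrates this with a version for infinite sequences of de Jong's theorem \cite{deJo90,DP17,Doe24}: a normalized element of a fixed Hoeffding space is nearly Gaussian if its fourth moment is close to $3$ and no variable has a large influence. On Gaussian space this is the fourth moment theorem of Nualart and Peccati \cite{NuPe05}. For multilinear polynomials the two statements are linked by the invariance principle \cite{Rot79,MOO10}, which allows one to replace independent inputs by Gaussian ones. This link is the source of the universality of Wiener chaos \cite{NPR10}.

All of these results assume independence, as do recent extensions such as \cite{Zhe26,MZ26}. The Malliavin--Stein proofs need the Hoeffding spaces to be the eigenspaces of a Markov generator, and the Lindeberg method needs to exchange one variable at a time. For a Gibbs measure neither tool is available in this form. It is not even clear what the Gaussian counterpart of a functional should be, since a Gaussian field with the same covariance already gives the wrong variance for quadratic forms (Remark \ref{invrem}).

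The Hoeffding spaces themselves need no independence. Let $\cP_p$ be the closed span of all functions of at most $p$ coordinates, and put $\cH_p=\cP_p\ominus\cP_{p-1}$. We ask whether these spaces are still governed by Wiener chaos, and we show that they are for a large class of weakly dependent models.

\subsection{Results and contributions of this work}
We consider families with a finite state space that have summable cumulants and satisfy two nondegeneracy conditions, see Subsection \ref{setup}. No stationarity, Markov property or geometry of the index set is assumed, and the kernels are arbitrary. We prove
\begin{enumerate}[1)]
\item an invariance principle: there is an explicit linear isometry $F\mapsto\hat F$, mapping $\cH_p$ into the $p$-th Wiener chaos, such that $F$ and $\hat F$ are close in law whenever $F\in\cP_p$ has small influences (Theorem \ref{invariance}),
\item de Jong's theorem on every $\cH_p$, once with an absolute constant in front of $\abs{\E[F^4]-3}^{1/2}$ and once with a polynomial rate in the maximal influence (Theorem \ref{dejong}),
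\item its converse, and the fact that for small influences asymptotic normality depends only on the leading coefficients of $F$ and not on the underlying law (Corollary \ref{universal}),
\item the equivalence of componentwise and joint asymptotic normality (Corollary \ref{multi}).
\end{enumerate}
The assumptions are verified for Markov fields on $\Z^d$ with finite energy and exponential decay of correlations (Proposition \ref{examples}).

To our knowledge, the closest earlier results are the following. Invariance principles without independence are known for slices of the cube \cite{FKMW18,FM19}, where the symmetric group provides the harmonic analysis. For stationary or mixing inputs there are sufficient conditions for the asymptotic normality of $U$-statistics of order two \cite{FL99,HW04}, of Appell polynomials \cite{GS86} and of pattern counts in the Ising model \cite{DF19}. We are not aware of an invariance principle or a fourth moment theorem for general kernels of arbitrary order over such inputs.

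Several of our tools are borrowed. The diagram formula is that of \cite{GS86}. The decomposition of a polynomial into asymptotically Gaussian pieces goes back to \cite{Kan17,DS14,HMP23}. Bounding from below the top-order part of $F^2$ is the key step of \cite{deJo90,DP17}, and the passage from contractions to all cumulants follows the strategy of \cite{ST16}. The main new point is that, on polynomials with small influences, the covariance operator of the dependent model is asymptotically a second quantization. Orthogonalization by degree commutes with second quantization, and this is why the map $F\mapsto\hat F$ respects products.

The results have three limitations. The state space is finite, so the Poisson-type regimes covered by the classical theorem of de Jong are not treated. The modulus in Theorem \ref{invariance} comes from a compactness argument and is not explicit. The explicit exponent in Theorem \ref{dejong} (b) is much smaller than the one known under independence.

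Section \ref{secinv} contains the framework and the invariance principle. Section \ref{secdj} is devoted to de Jong's theorem, and Section \ref{secex} to the proof of Proposition \ref{examples}.

\section{An invariance principle for dependent variables}\label{secinv}

\subsection{Setup and notation}\label{setup}
Let $V$ be a finite or countable set of \textit{sites}, and let $\X=(X_k)_{k\in V}$ be random variables with values in $\{0,1,\dotsc,r\}$. Let $\cP_p$ be the closed span in $L^2(\P)$ of the functions of at most $p$ of the $X_k$, with $\cP_{-1}=\{0\}$. The \textit{$p$-th Hoeffding space} is $\cH_p:=\cP_p\ominus\cP_{p-1}$, and $J_p$ is the orthogonal projection onto it. For independent variables these are the spaces of \cite{Doe26}. With $\G_k:=\sigma(X_j,j\neq k)$ we put
\[\Inf_k(F):=\E\bigl[\Var(F\,|\,\G_k)\bigr],\qquad \rho(F):=\sup_{k\in V}\Inf_k(F)^{1/2}.\]
We write $d_\W$ and $d_\K$ for the Wasserstein and Kolmogorov distances, and $Z$ for a standard normal variable.

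Let $T:=V\times\{1,\dotsc,r\}$. For $i=(k,e)\in T$ let $Y_i$ be the indicator of $\{X_k=e\}$, and call $k$ the site of $i$. A finite set $M\subseteq T$ is \textit{admissible} if its elements have distinct sites. The monomials $Y^M:=\prod_{i\in M}Y_i$ with $M$ admissible and $\abs M\leq p$ span a dense subspace of $\cP_p$. Our standing assumptions are as follows.
\begin{enumerate}
\item[(A1)] \textit{Summable cumulants.} For all $m\geq2$ and $i_1\in T$,
\[\sum_{i_2,\dotsc,i_m\in T}\abs{\cum(Y_{i_1},\dotsc,Y_{i_m})}\leq K_m<\infty.\]
\item[(A2)] \textit{Nondegeneracy.} For each $p\geq1$ there is $c_p>0$ such that every finite sum over admissible sets of size $p$ satisfies
\[\Bigl\lVert J_p\sum_M a_MY^M\Bigr\rVert_2^2\geq c_p\sum_M a_M^2.\]
\item[(A3)] \textit{Finite energy.} $\P(X_k=e\,|\,\G_k)\geq\eta>0$ a.s. for all $k\in V$ and $0\leq e\leq r$.
\end{enumerate}
We call $r$, $(K_m)$, $(c_p)$ and $\eta$ the \textit{parameters}. Constants $C$ depend only on the parameters and on the degrees and moment orders involved. In sequences of functionals, the family $\X$ may change with $n$ as long as the parameters are fixed.

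\begin{prop}\label{examples}
Let $V\subseteq\Z^d$ and suppose that {\normalfont(A3)} and the following two conditions hold.
\begin{enumerate}[{\normalfont(i)}]
\item For every finite $S\subseteq V$, the restrictions of $\X$ to the connected components of $S$ are conditionally independent given $(X_k)_{k\notin S}$.
\item There is $D\geq1$ such that $\abs{\Cov(Y^M,Y^N)}\leq D^{\abs M+\abs N}e^{-\ell/D}$ whenever the sites of $M$ and of $N$ lie on opposite sides of a slab of width $\ell$ orthogonal to a coordinate axis.
\end{enumerate}
Then {\normalfont(A1)} and {\normalfont(A2)} hold, with $K_m\leq C^m(m!)^{2d+1}$.
\end{prop}

\begin{remark}\label{exrem}
\begin{enumerate}[(a)]
\item Proposition \ref{examples} covers every stationary finite Markov chain with a strictly positive transition matrix.
\item It also covers the plus state of the nearest-neighbour Ising model on $\Z^d$, $d\geq2$, at zero field and any $\beta\neq\beta_c$. Conditions (A3) and (i) follow from the Gibbs property. The truncated two-point function decays exponentially, see \cite{ABF87} for $\beta<\beta_c$, and \cite{DGR20} and the references therein for $\beta>\beta_c$. Let $Y_k$ indicate a plus spin. Both $Y^M$ and $\sum_{k\in M}Y_k-Y^M$ are increasing, so the FKG inequality gives
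\[0\leq\Cov(Y^M,Y^N)\leq\sum_{k\in M,\,l\in N}\Cov(Y_k,Y_l),\]
and (ii) follows.
\end{enumerate}
\end{remark}

We store coefficients in Fock space. Let $\Gamma_q$ be the Hilbert space of forms
\[a=\sum_{\bi\in T^q}a(\bi)\,z_{i_1}\cdots z_{i_q},\qquad \norm a^2:=q!\sum_{\bi\in T^q}a(\bi)^2<\infty,\]
in commuting indeterminates $z_i$, where the tensor $a(\cdot)$ is symmetric. Let $\Gamma_{\leq p}$ be the orthogonal sum of $\Gamma_0,\dotsc,\Gamma_p$. We use the following standard facts. The derivative $\partial_i$ is adjoint to multiplication by $z_i$, and for $a\in\Gamma_q$ and $b\in\Gamma_{q'}$,
\begin{equation}\label{fock}
\sum_{i\in T}\norm{\partial_ia}^2=q\norm a^2,\qquad \norm{ab}\leq2^{(q+q')/2}\norm a\norm b.
\end{equation}
The monomials $z^M$ with $M$ admissible are orthonormal. We denote their closed spans by $\Gamma_q^\ad$ and $\Gamma_{\leq p}^\ad$, and the orthogonal projection onto these by $\Pi$. If $(G_i)_{i\in T}$ are independent standard normal variables, the multiple Wiener integral $I$ is an isometry from $\Gamma_q$ onto the $q$-th Wiener chaos, with $I(z^M)=\prod_{i\in M}G_i$.

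For $a\in\Gamma_{\leq p}$ put $\tau(a):=\sup_i\norm{\partial_ia}$. For $a\in\Gamma_q$ put
\[\sigma(a):=\sup\bigl\{\langle a,bc\rangle:\ b\in\Gamma_j,\ c\in\Gamma_{q-j},\ 0<j<q,\ \norm b=\norm c=1\bigr\},\]
with $\sigma:=0$ on $\Gamma_1$, and $\delta(a):=\max\{\tau(a),\sigma(a)\}$. These are continuous seminorms, and $\tau\leq\sigma$ if $q\geq2$. Every slice $a(i,\cdot)$ has $\ell^2$-norm at most $\tau(a)$. Every matrix obtained by splitting the $q$ indices of $a$ into two nonempty groups has operator norm at most $\sigma(a)$. Conversely, $\sigma(a)$ is at most a constant times the largest of these operator norms.

\subsection{Statement of the invariance principle}
By Proposition \ref{wickprop} below, the formula $B_qz^M:=J_qY^M$ defines an isomorphism $B_q:\Gamma_q^\ad\to\cH_q$. For $F\in\cP_p$ write $J_qF=B_qa_q$ and define the \textit{Gaussian counterpart} of $F$ by
\begin{equation}\label{hat}
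\hat F:=\sum_{q=0}^pI\bigl((B_q^*B_q)^{1/2}a_q\bigr).
\end{equation}
The map $F\mapsto\hat F$ is a linear isometry which sends $\cH_q$ into the $q$-th Wiener chaos.

\begin{theorem}[Invariance principle]\label{invariance}
Fix $p,m\geq1$ and the parameters. There is a bounded function $\omega$ with $\omega(t)\to0$ as $t\downarrow0$ such that, for every $\X$ satisfying {\normalfont(A1)--(A3)} and every centered $F\in\cP_p$ with $\Var(F)=1$,
\[d_\W(F,\hat F)+d_\K(F,\hat F)+\max_{j\leq m}\,\bigl\lvert\E[F^j]-\E[\hat F^j]\bigr\rvert\leq\omega\bigl(\rho(F)\bigr).\]
\end{theorem}

\begin{remark}\label{invrem}
\begin{enumerate}[(a)]
\item For independent two-valued variables the operators $B_q^*B_q$ are diagonal. Then $\hat F$ arises from $F$ by substituting $G_i$ for the standardized variables, as in \cite{MOO10}.
\item Under dependence, substituting a Gaussian field with the same covariance does not work. Let $(s_k)$ be the stationary symmetric Markov chain on $\{-1,1\}$ with $\E[s_ks_{k+1}]=\theta\neq0$. The products $s_ks_{k+1}$ are independent, so $n^{-1/2}\sum_{k\leq n}s_ks_{k+1}$ has variance $1-\theta^2$. For a Gaussian sequence with covariance $\theta^{\abs{k-l}}$ the limiting variance exceeds $1$.
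\item The map $F\mapsto\hat F$ is linear and $\rho$ is a seminorm. Hence, by the Cram\'er--Wold device, an $L^2$-bounded sequence of vectors with components in $\cP_p$ and vanishing influences has the same limits in law as the sequence of its Gaussian counterparts.
\end{enumerate}
\end{remark}

\subsection{Wick polynomials and diagram estimates}\label{diagrams}
For $\bi\in T^q$, with repetitions allowed, the \textit{Wick} or \textit{Appell product} is
\[\wick{Y_{i_1}\cdots Y_{i_q}}:=\frac{\partial^q}{\partial t_1\cdots\partial t_q}\,\frac{\exp\bigl(\sum_lt_lY_{i_l}\bigr)}{\E\bigl[\exp\bigl(\sum_lt_lY_{i_l}\bigr)\bigr]}\bigg|_{t=0}.\]
It equals $Y_{i_1}\cdots Y_{i_q}$ plus a polynomial of lower degree, and it is centered if $q\geq1$. Define $W$ linearly by $W(z_{i_1}\cdots z_{i_q}):=\wick{Y_{i_1}\cdots Y_{i_q}}$, and put $Q(a,b):=\E[W(a)W(b)]$.

Let $a_v\in\Gamma_{q_v}$, $v=1,\dotsc,m$, be finitely supported, with $q_v\geq1$. We picture $a_v$ as a \textit{row} with $q_v$ \textit{legs}. A \textit{diagram} is a partition $\pi$ of all legs in which every block meets at least two rows. Two rows are \textit{neighbours} if some block meets both. The value of $\pi$ is
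\[S_\pi:=\sum_{\bi}\ \prod_{v=1}^ma_v(\bi_v)\prod_{B\in\pi}\cum(Y_{i_l},\,l\in B),\]
where $\bi$ assigns an element of $T$ to each leg. If the rows are divided into groups $g$, the diagram formula \cite{GS86} states that
\begin{equation}\label{diagform}
\E\biggl[\prod_gW\Bigl(\prod_{v\in g}a_v\Bigr)\biggr]=\sum_\pi S_\pi,
\end{equation}
where the sum is over the diagrams in which every block meets at least two groups. Moreover, $\cum(W(a_1),\dotsc,W(a_m))$ is the sum of $S_\pi$ over the diagrams whose neighbour graph is connected. Formula \eqref{diagform} is obtained by expanding $\exp\bigl(\Lambda(\sum_gt_g)-\sum_g\Lambda(t_g)\bigr)$, where $\Lambda$ is the cumulant generating function.

\begin{lemma}\label{network}
Fix a diagram $\pi$ and any ordering of the rows. Call a row inner if it has both an earlier and a later neighbour. Under {\normalfont(A1)},
\[\abs{S_\pi}\leq\prod_{B\in\pi}\abs BK_{\abs B}\ \prod_{v=1}^mn_v,\]
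where, separately for each $v$, one may take
\begin{enumerate}[{\normalfont(i)}]
\item $n_v=\norm{a_v}$ in all cases,
\item $n_v=\delta(a_v)$ if $v$ is inner,
\item $n_v=\tau(a_v)$ if a single block meets $v$, an earlier row and a later row.
\end{enumerate}
\end{lemma}

\begin{proof}
We first write each cumulant as a mixture of matchings. Fix $b\geq2$, enumerate $T^b$, and let $w(\xi)$ be the cumulant indexed by $\xi\in T^b$. We choose successively Borel sets $U_\xi\subseteq[0,bK_b]$ of measure $\abs{w(\xi)}$, such that $U_\xi$ is disjoint from $U_{\xi'}$ for every earlier $\xi'$ that agrees with $\xi$ in some position. This is possible because, by (A1), these $\xi'$ have total weight at most $bK_b-\abs{w(\xi)}$. For each $u$, the set $\mathcal M(u):=\{\xi:u\in U_\xi\}$ is a matching, that is, each of its tuples is determined by any one of its entries. Furthermore,
\[w(\xi)=\operatorname{sgn}w(\xi)\int_0^{bK_b}\mathbf 1_{\{\xi\in\mathcal M(u)\}}\,du.\]

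Insert this formula for every block. Then $S_\pi$ is an integral, over a box of volume $\prod_B\abs BK_{\abs B}$, of sums
\begin{equation}\label{netsum}
\sum_{(\xi_B)_{B\in\pi}}\ \prod_{v=1}^mf_v(\xi_B,\ B\text{ meets }v).
\end{equation}
Here $\xi_B$ runs through a matching. The function $f_v$ is $a_v$ evaluated at the corresponding entries, multiplied by the signs of those blocks whose first row is $v$. Since $\xi_B$ is determined by any of its entries, $f_v$ is a subtensor of $a_v$, up to signs that each depend on a single variable.

Split the variables of $f_v$ into those that occur for the first time in row $v$, those that occur for the last time, and the remaining \textit{passing} ones. For fixed passing variables, $f_v$ is a matrix whose rows and columns are indexed by the first two classes. Let $\nu_v$ be the supremum of its operator norm. Let $g_v$ be the product $f_1\cdots f_v$, summed over all variables that do not occur after row $v$, and put $g_0:=1$. Then $\norm{g_v}_{\ell^2}\leq\nu_v\norm{g_{v-1}}_{\ell^2}$, so that \eqref{netsum} is at most $\prod_v\nu_v$ in absolute value.

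Always $\nu_v\leq\norm{f_v}_{\ell^2}\leq\norm{a_v}$. If there is a passing variable, the matrix is part of a slice of $a_v$, and $\nu_v\leq\tau(a_v)$. If there is none and $v$ is inner, then the first two classes are both nonempty, and $\nu_v\leq\sigma(a_v)$.
\end{proof}

By part (i) and \eqref{diagform}, $W$ extends to a bounded operator from $\Gamma_{\leq p}$ to $L^m(\P)$ for every $m<\infty$, with $W(\Gamma_{\leq q})\subseteq\cP_q$. The formulae and bounds above extend by continuity to all tensors. They also apply to the family $(G_i)$, for which $W=I$ and $Q$ is the inner product of Fock space.

\begin{prop}\label{wickprop}
Assume {\normalfont(A1)--(A3)}.
\begin{enumerate}[{\normalfont(a)}]
\item $W:\Gamma_{\leq p}^\ad\to\cP_p$ and $B_p:\Gamma_p^\ad\to\cH_p$ are isomorphisms. They and their inverses have norm at most $C$.
\item $C^{-1}\tau(a)\leq\rho(W(a))\leq C\tau(a)$ for all $a\in\Gamma^\ad_{\leq p}$.
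\item $\abs{Q(a,z_ic)}\leq C\tau(a)\norm c$ for all $a,c\in\Gamma_{\leq p}$ and $i\in T$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We have $B_p=J_pW$ on $\Gamma_p^\ad$, so $B_p$ is bounded. It is bounded below by (A2) and has dense range. If $a=a_0+\dots+a_p$, then $J_pW(a)=B_pa_p$. Hence $\norm{a_p}\leq C\norm{W(a)}_2$, and so $\norm{W(a-a_p)}_2\leq C\norm{W(a)}_2$. Induction on $p$ gives $\norm a\leq C\norm{W(a)}_2$. The range of $W$ contains all admissible monomials of degree at most $p$.

(b) For admissible $M$ the definition gives $\wick{Y^M}=\sum_{N\subseteq M}\lambda_{M\setminus N}Y^N$, with constants $\lambda_L$ that depend only on $L$. So for $i\in M$, the coefficient of $Y_i$ in $\wick{Y^M}$ is $\wick{Y^{M\setminus\{i\}}}$. It follows that
\[W(a)=F_0+\sum_{e=1}^rY_{(k,e)}W(\partial_{(k,e)}a),\]
where $F_0$ and the $W(\partial_{(k,e)}a)$ are $\G_k$-measurable. By (A3),
\[\eta^2\max_eW(\partial_{(k,e)}a)^2\leq\Var\bigl(W(a)\,|\,\G_k\bigr)\leq\sum_eW(\partial_{(k,e)}a)^2.\]
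Now take expectations and use (a).

(c) We may assume that $a$ and $c$ are homogeneous and that $a$ has positive degree. Apply \eqref{diagform} to the two rows $a$ and $\mathbf 1_{\{i\}}\otimes c$. In \eqref{netsum}, at most one value of the variable attached to the distinguished leg contributes. For this value the first row is part of a slice of $a$, and the Cauchy--Schwarz inequality gives the claim.
\end{proof}

By (a), the form $Q$ defines a positive operator $A$ on $\Gamma_{\leq p}^\ad$ with $C^{-1}\leq A\leq C$. Let $R$ be the operator on $\Gamma_{\leq p}^\ad$ defined by
\[\widehat{W(a)}=I(Ra).\]
Then $R^*R=A$, and $R$ maps each $\Gamma_{\leq q}^\ad$ into itself. Its diagonal blocks are the positive operators $(B_q^*B_q)^{1/2}$. We call an operator with these three properties a \textit{Cholesky factor} of $A$.

Every positive invertible operator on a finite orthogonal sum of Hilbert spaces has exactly one Cholesky factor. Indeed, necessarily $R_{00}=A_{00}^{1/2}$ and $R_{0q}=R_{00}^{-1}A_{0q}$, and one continues with the Schur complement of $A_{00}$. The same recursion shows that if a closed graded subspace is invariant under $A$, then it is invariant under $R$, and the restriction of $R$ is the Cholesky factor of the restriction of $A$.

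\subsection{Proof of Theorem \ref{invariance}}\label{invproof}
Take a sequence of families $\X^{(n)}$ with fixed parameters, and a free ultrafilter. All limits in this subsection are taken along the ultrafilter. Let $\boldsymbol\Gamma_q$ be the Hilbert ultraproduct of the spaces $\Gamma_q$. Its elements are bounded sequences $\ba=(a_n)$ modulo null sequences, with $\langle\ba,\bb\rangle=\lim\langle a_n,b_n\rangle$. Products, and the objects $Q$, $A$ and $R$, pass to the ultraproduct and are then written in boldface.

Put $\bL_0:=\R$. For $q\geq1$ define closed subspaces of $\boldsymbol\Gamma_q^\ad$ by
\[\bL_q:=\{\ba\in\boldsymbol\Gamma_q^\ad:\lim\tau(a_n)=0\},\qquad \bN_q:=\{\ba\in\boldsymbol\Gamma_q^\ad:\lim\delta(a_n)=0\}.\]
We write $\bL:=\bL_0\oplus\dots\oplus\bL_p$ and $\bN:=\bN_1\oplus\dots\oplus\bN_p$.

\begin{lemma}\label{generators}
We have $\bL_j\bL_{j'}\subseteq\bL_{j+j'}$. For $q\geq1$, the space $\bL_q$ is the closed span of the products $\be_1\cdots\be_m$ with $\be_v\in\bN_{q_v}$ and $q_1+\dots+q_m=q$.
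\end{lemma}

\begin{proof}
Let $a$ and $b$ be admissible, and write $i\sim i'$ if $i$ and $i'$ have the same site. The operator $\sum_{i\sim i'}z_iz_{i'}\partial_i\partial_{i'}$ is diagonal in the monomial basis and dominates $1-\Pi$. For $i\sim i'$ we have $\partial_i\partial_{i'}(ab)=\partial_ia\,\partial_{i'}b+\partial_{i'}a\,\partial_ib$. So \eqref{fock} gives
\[\norm{(1-\Pi)(ab)}^2\leq C\sum_{i\sim i'}\norm{\partial_ia}^2\norm{\partial_{i'}b}^2\leq C\tau(a)^2\norm b^2.\]
Also $\tau(ab)\leq C(\tau(a)\norm b+\norm a\tau(b))$. This proves the first claim.

We prove the second claim by induction on $q$, starting from $\bL_1=\bN_1$. It suffices to show that if $\ba\in\bL_q$ is orthogonal to $\bL_j\bL_{q-j}$ for all $0<j<q$, then $\ba\in\bN_q$.

Let $\bb\in\boldsymbol\Gamma_j$ and $\bc\in\boldsymbol\Gamma_{q-j}$ be arbitrary, and let $\bb'$ and $\bc'$ be their orthogonal projections onto $\bL_j$ and $\bL_{q-j}$. The adjoint $b^*$ of multiplication by $b$ is a differential operator with constant coefficients. It commutes with all $\partial_i$ and preserves admissibility. Hence $\bb^*\ba\in\bL_{q-j}$, and
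\[\langle\ba,\bb\bc\rangle=\langle\bb^*\ba,\bc\rangle=\langle\bb^*\ba,\bc'\rangle=\langle\ba,\bb\bc'\rangle.\]
The same argument in the other factor gives $\langle\ba,\bb\bc\rangle=\langle\ba,\bb'\bc'\rangle=0$. Choosing $b_n$ and $c_n$ almost optimal in the definition of $\sigma(a_n)$, we obtain $\lim\sigma(a_n)=0$.
\end{proof}

\begin{lemma}\label{wicklimit}
Let $\be_1,\dotsc,\be_m\in\bN$, and let $(\xi_1,\dotsc,\xi_m)$ be a centered Gaussian vector with covariances $\bQ(\be_u,\be_v)$. Then the variables $W(\prod_{v\in g}e_{v,n})$, $g\subseteq\{1,\dotsc,m\}$, converge jointly in law to the Wick products $\wick{\prod_{v\in g}\xi_v}$. Moreover, for $\be'_1,\dotsc,\be'_{m'}\in\bN$,
\begin{equation}\label{permanent}
\bQ(\be_1\cdots\be_m,\be'_1\cdots\be'_{m'})=\mathbf 1_{\{m=m'\}}\per\bigl(\bQ(\be_u,\be'_v)\bigr)_{u,v},
\end{equation}
where $\per$ denotes the permanent. The same statements hold with $I$ and $\langle\cdot,\cdot\rangle$ in place of $W$ and $\bQ$.
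\end{lemma}

\begin{proof}
Suppose first that the $\be_v$ are homogeneous. Divide them into groups and apply \eqref{diagform}. If some row of a diagram has two different neighbours, we can order the rows so that it is inner. By Lemma \ref{network} (ii), the value of that diagram tends to zero.

In each remaining diagram, the neighbour relation is a pairing of the rows in which no pair lies inside a group. The diagrams belonging to a given pairing sum to the product of $Q(e_{u,n},e_{v,n})$ over its pairs. The sum over such pairings is also the value of \eqref{diagform} for the Gaussian vector $\xi$. Hence
\begin{equation}\label{limform}
\lim\E\biggl[\prod_gW\Bigl(\prod_{v\in g}e_{v,n}\Bigr)\biggr]=\E\biggl[\prod_g\wick{\prod_{v\in g}\xi_v}\biggr].
\end{equation}
By multilinearity, this holds for all $\be_v\in\bN$. Repetitions among the $\be_v$ are allowed.

With two groups, \eqref{limform} gives \eqref{permanent}. With singleton groups it gives convergence of all moments, and therefore convergence in law, of $(W(e_{v,n}))_v$ to $\xi$. Finally, write $\wick{\prod_{v\in g}\xi_v}=H_g(\xi)$ with a polynomial $H_g$. The squared $L^2$-distance between $W(\prod_{v\in g}e_{v,n})$ and $H_g((W(e_{v,n}))_v)$ is a linear combination of expectations of the type \eqref{limform}. It therefore tends to its Gaussian value, which is zero.
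\end{proof}

By Lemma \ref{generators} and the Gaussian case of \eqref{permanent}, $\bL$ is the part of total degree at most $p$ of the symmetric Fock space over $\bN$. Let $\bA_1$ be the compression of $\bA$ to $\bN$, and let $\bR_1$ be the Cholesky factor of $\bA_1$. Thus
\begin{equation}\label{r1}
\langle\bR_1\be,\bR_1\be'\rangle=\bQ(\be,\be'),\qquad\be,\be'\in\bN.
\end{equation}

\begin{prop}\label{second}
The operator $\bR$ maps $\bL$ onto itself. For homogeneous $\be_1,\dotsc,\be_m\in\bN$ of total degree at most $p$,
\begin{equation}\label{mult}
\bR(\be_1\cdots\be_m)=(\bR_1\be_1)\cdots(\bR_1\be_m).
\end{equation}
\end{prop}

\begin{proof}
We first show that $\bL$ is invariant under $\bA$. For any $c$ we have $\Pi(z_ic)=z_ic'$ with $\norm{c'}\leq\norm c$. So Proposition \ref{wickprop} (c) gives, for admissible $a$,
\[\langle\partial_iAa,c\rangle=\langle Aa,z_ic'\rangle=Q(a,z_ic')\leq C\tau(a)\norm c.\]
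Hence $\tau(Aa)\leq C\tau(a)$, which proves the invariance. The operator $\bR$ is the Cholesky factor of $\bA$, and $\bL$ is graded. Therefore $\bR$ restricts to the Cholesky factor of $\bA|_\bL$, which is invertible on $\bL$.

Define $\tilde\bR$ on products by the right-hand side of \eqref{mult}, and put $\tilde\bR1:=1$. Let $\mathbf x$ and $\mathbf y$ be products. Applying \eqref{permanent} once for the Fock inner product and once for $\bQ$, and using \eqref{r1}, we get
\[\langle\tilde\bR\mathbf x,\tilde\bR\mathbf y\rangle=\bQ(\mathbf x,\mathbf y).\]
By Lemma \ref{generators}, $\tilde\bR$ extends to a bounded operator on $\bL$ with $\tilde\bR^*\tilde\bR=\bA|_\bL$. It does not raise degrees, because $\bR_1$ does not.

Let $\bD_1$ be the block diagonal part of $\bR_1$. The block diagonal part of $\tilde\bR$ maps $\be_1\cdots\be_m$ to $(\bD_1\be_1)\cdots(\bD_1\be_m)$. It is thus the second quantization of the positive operator $\bD_1$, and hence positive. So $\tilde\bR$ is a Cholesky factor of $\bA|_\bL$, and uniqueness gives $\tilde\bR=\bR|_\bL$.
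\end{proof}

\begin{proof}[Proof of Theorem \ref{invariance}]
By Proposition \ref{wickprop} (a) and the $L^m$-bounds for $W$ and $I$, all moments of $F$ and $\hat F$ are bounded uniformly. So it suffices to take normalized $F_n\in\cP_p$ with $\rho(F_n)\to0$, and to show that the left-hand side in the theorem tends to zero along every free ultrafilter.

Write $F_n=W(a_n)$ with $a_n$ admissible, so that $\hat F_n=I(Ra_n)$. By Proposition \ref{wickprop} we have $\ba\in\bL$. Let $\eps>0$. By Lemma \ref{generators} there is a finite sum
\[\ba'=\sum_s\gamma_s\,\be_{s,1}\cdots\be_{s,m_s}\in\bL,\qquad\gamma_s\in\R,\]
of products of homogeneous elements of $\bN$ such that $\norm{\ba-\ba'}\leq\eps$. Choose admissible representatives $a'_n$. By Lemma \ref{wicklimit}, $W(a'_n)$ converges in law to
\[\Psi:=\sum_s\gamma_s\,\wick{\xi_{s,1}\cdots\xi_{s,m_s}},\]
where the $\xi$'s are jointly Gaussian with covariances $\bQ(\be_{s,u},\be_{s',v})$.

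By Proposition \ref{second} and the Gaussian case of Lemma \ref{wicklimit}, $I(Ra'_n)$ converges in law to the same expression in Gaussian variables with covariances $\langle\bR_1\be_{s,u},\bR_1\be_{s',v}\rangle$. By \eqref{r1}, this limit has the law of $\Psi$.

We have $\lim\norm{F_n-W(a'_n)}_2\leq C\eps$ and $\lim\norm{\hat F_n-I(Ra'_n)}_2\leq C\eps$, and $\eps$ was arbitrary. So the tight sequences $F_n$ and $\hat F_n$ have the same limit in law. The uniform moment bounds then give $d_\W(F_n,\hat F_n)\to0$ and the claim about moments.

Finally, $\hat F_n$ is a normalized Gaussian polynomial of degree at most $p$. The Carbery--Wright inequality \cite{CW01} states that $\sup_x\P(\abs{\hat F_n-x}\leq t)\leq Ct^{1/p}$. Hence
\[d_\K(F_n,\hat F_n)\leq t^{-1}d_\W(F_n,\hat F_n)+Ct^{1/p}\]
for all $t>0$, and the left-hand side tends to zero.
\end{proof}

\section{A de Jong theorem for dependent variables}\label{secdj}

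We assume (A1)--(A3) throughout this section.

\begin{theorem}[De Jong CLT under dependence]\label{dejong}
Let $p\geq1$ and $F\in\cH_p$ with $\E[F^2]=1$.
\begin{enumerate}[{\normalfont(a)}]
\item There is a function $\omega'$, depending only on $p$ and the parameters, with $\omega'(t)\to0$ as $t\downarrow0$ and
\[d_\K(F,Z)\leq\sqrt{\tfrac13\bigl\lvert\E[F^4]-3\bigr\rvert}+\omega'\bigl(\rho(F)\bigr).\]
\item Suppose that $K_m\leq D^m(m!)^\gamma$ for all $m\geq2$, with $D\geq1$ and $\gamma\geq0$. Then
\[d_\K(F,Z)\leq C\Bigl(\bigl\lvert\E[F^4]-3\bigr\rvert+\rho(F)\Bigr)^\alpha,\qquad\alpha:=\frac1{8(p+1)\bigl(2p(\gamma+1)-1\bigr)},\]
where $C$ depends only on $p$, $D$, $\gamma$ and the parameters.
\end{enumerate}
\end{theorem}

By Proposition \ref{examples}, both parts apply to the Markov chains and Ising models of Remark \ref{exrem}.

\begin{cor}[Converse and universality]\label{universal}
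Fix $p\geq2$. Let $a_n=\sum_Ma_{n,M}z^M\in\Gamma_p^\ad$ be such that $F_n:=\sum_Ma_{n,M}J_pY^M$ has unit variance. The following conditions are equivalent:
\begin{enumerate}[{\normalfont(i)}]
\item $F_n\to Z$ in law and $\rho(F_n)\to0$.
\item $\E[F_n^4]\to3$ and $\rho(F_n)\to0$.
\item The Gaussian homogeneous sums $\norm{a_n}^{-1}\sum_Ma_{n,M}\prod_{i\in M}G_i$ converge in law to $Z$.
\end{enumerate}
\end{cor}

\begin{cor}\label{multi}
Fix $p_1,\dotsc,p_l\geq1$, and let $F_{n,j}\in\cH_{p_j}$ have unit variance and satisfy $\rho(F_{n,j})\to0$. Suppose that the covariance matrix of $(F_{n,1},\dotsc,F_{n,l})$ converges to $\Sigma$. Then this vector converges in law to $N(0,\Sigma)$ if and only if $\E[F_{n,j}^4]\to3$ for every $j$.
\end{cor}

\begin{remark}
\begin{enumerate}[(a)]
\item Condition (iii) of Corollary \ref{universal} does not involve the law of $\X$. In the Ising model, for example, the orthogonalized statistic with given leading coefficients satisfies (i) at one non-critical temperature if and only if it does so at all of them. The implication from (iii) to (i) is the dependent counterpart of the universality theorem in \cite{NPR10}.
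\item By Theorem \ref{invariance} and Remark \ref{invrem} (c), every criterion for convergence in law on a fixed Wiener chaos that is phrased in terms of moments is also valid on $\cH_p$, provided the influences vanish.
\end{enumerate}
\end{remark}

\subsection{Proof of Theorem \ref{dejong} (a) and of the corollaries}
We use three known facts about $H_n=I(b_n)$ with $b_n\in\Gamma_p$ and $\norm{b_n}=1$.
\begin{itemize}
\item $d_\K(H_n,Z)\leq\sqrt{(\E[H_n^4]-3)/3}$, see \cite[Chapter 5]{NP12}.
\item For $p\geq2$, the statements $H_n\to Z$, $\E[H_n^4]\to3$ and $\sigma(b_n)\to0$ are equivalent \cite{NuPe05}. In that paper the last condition is stated as the vanishing of all contractions. The two forms agree: the squared norm of a contraction is the fourth power of the Schatten $4$-norm of a matrix obtained by splitting the indices of $b_n$, and the Hilbert--Schmidt norms of these matrices are bounded.
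\item For vectors of multiple integrals of fixed orders with convergent covariances, componentwise asymptotic normality implies joint asymptotic normality \cite{PT05}.
\end{itemize}

Theorem \ref{dejong} (a) follows from the first fact and Theorem \ref{invariance} with $m=4$. Corollary \ref{multi}, and the equivalence of (i) and (ii) in Corollary \ref{universal}, follow in the same way from the other two facts and Remark \ref{invrem} (c).

To compare (i) and (iii), we work along an arbitrary free ultrafilter, as in Subsection \ref{invproof}. The norms $\norm{a_n}$ are bounded above and below. Let $\bD$ be the diagonal block of $\bR$ in degree $p$, so that $\hat F_n$ has coefficients $\bD\ba$. The operator $\bD$ is invertible, and by Proposition \ref{second} it maps $\bN_p$ onto itself. Since $\tau\leq\sigma$, condition (iii) says that $\ba\in\bN_p$, or equivalently that $\bD\ba\in\bN_p$. This in turn says that $\hat F_n\to Z$.

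Hence (i) implies (iii), by Theorem \ref{invariance}. Conversely, if (iii) holds, then $F_n=W(a'_n)$ with $\ba'=\bR^{-1}\bD\ba\in\bL$. Proposition \ref{wickprop} (b) gives $\rho(F_n)\to0$, and Theorem \ref{invariance} gives (i).\qed

\subsection{Proof of Theorem \ref{dejong} (b)}
Write $F=W(a)$ with $a=a_1+\dots+a_p\in\Gamma_{\leq p}^\ad$, and put $\rho:=\rho(F)$. Then $\norm a\leq C$ and $\tau(a)\leq C\rho$. The lower-order components of $a$ do not vanish in general, and all components have to be controlled.

\begin{prop}\label{fourth}
We have $\displaystyle\max_{q\leq p}\sigma(a_q)^4\leq C\bigl(\abs{\E[F^4]-3}+\rho\bigr)$.
\end{prop}

\begin{proof}
Let $\Delta$ be the coproduct on Fock space, $\Delta b(z,w):=b(z+w)$. It satisfies $\langle\Delta b,c\otimes c'\rangle=\langle b,cc'\rangle$. On a monomial it is the sum over all ways of splitting the legs into two subsets.

Let $\mathcal S$ be the symmetric Hilbert--Schmidt operator on $\Gamma_{\leq p}^\ad$ with kernel $\Delta a$, so that $\langle\mathcal Sb,c\rangle=\langle a,bc\rangle$. Write
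\[\mathcal S=1\otimes a+a\otimes1+S.\]
The operator $S$ vanishes on degrees $0$ and $p$, and $\sigma(a_q)\leq\norm S_{\mathrm{op}}$ for all $q$.

\smallskip
\textit{Step 1.} We claim that
\begin{equation}\label{top}
\E\bigl[W(a^2)^2\bigr]=\tr\bigl((\mathcal SA)^4\bigr)+O(\rho).
\end{equation}
Expand $a$ into homogeneous components and apply \eqref{diagform} with the groups $\{1,2\}$ and $\{3,4\}$. A diagram in which some block meets three or more rows has value $O(\rho)$, by Lemma \ref{network} (iii).

In every other diagram, the legs of each row are split between the two rows of the opposite group. Fix these splittings. Summing over the partitions of the legs that join two given rows produces the form $Q$. We thus obtain four copies of $\Delta a$, joined by $Q$ along the cycle $1,3,2,4$. This is the trace in \eqref{top}.

\smallskip
\textit{Step 2.} We evaluate the trace. We have $A1=1$. Put $\tilde a:=A^{1/2}a$ and $\tilde S:=A^{1/2}SA^{1/2}$. Then $\tilde a$ is a unit vector orthogonal to $1$, and $\tilde S1=0$. Since $F$ is orthogonal to $\cP_{p-1}$, the vector $Aa$ is homogeneous of degree $p$. Therefore $\tilde S\tilde a=A^{1/2}SAa=0$. So
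\[A^{1/2}\mathcal SA^{1/2}=(1\otimes\tilde a+\tilde a\otimes1)+\tilde S\]
is an orthogonal direct sum, and
\begin{equation}\label{trace}
\tr\bigl((\mathcal SA)^4\bigr)=2+\tr(\tilde S^4)\geq2+C^{-1}\norm S_{\mathrm{op}}^4.
\end{equation}

\smallskip
\textit{Step 3.} The terms of degree $2p$ in $F^2$ and in $W(a^2)$ agree. Hence $F^2-W(a^2)\in\cP_{2p-1}$, first for finitely supported $a$ and then by continuity. The $L^2$-norm of this difference is at most $C$. By Proposition \ref{wickprop} (a),
\[F^2=W(a^2)+W(c),\qquad c\in\Gamma^\ad_{\leq2p-1},\quad\norm c\leq C,\]
and $\E[W(c)]=1$.

Apply \eqref{diagform} to $Q(a^2,c)$. Diagrams with a block that meets all three rows again contribute $O(\rho)$. The others sum to $(Q\otimes Q)(a\otimes a,\Delta c)$. In each bihomogeneous component of $\Delta c$, one of the two degrees is less than $p$. Since $F$ is orthogonal to $\cP_{p-1}$, this sum vanishes, and $Q(a^2,c)=O(\rho)$.

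Together with \eqref{top}, \eqref{trace} and $\E[W(c)^2]\geq1$, this yields
\[\E[F^4]=\E\bigl[W(a^2)^2\bigr]+2Q(a^2,c)+\E\bigl[W(c)^2\bigr]\geq3+C^{-1}\norm S_{\mathrm{op}}^4-C\rho.\qedhere\]
\end{proof}

\begin{lemma}\label{inner}
A connected diagram with $m\geq3$ rows, each with at most $p$ legs, has an ordering with at least $m/(2p+2)$ inner rows.
\end{lemma}

\begin{proof}
Order the rows so that every row except the first has an earlier neighbour. Call a row terminal if it has no later neighbour. For each terminal row choose a block that meets it. A terminal row is the last row of its block, so the chosen blocks are distinct, and each of them also meets a non-terminal row. Hence the number of terminal rows is at most $p$ times the number of non-terminal rows.

It follows that at least $m/(p+1)$ rows are non-terminal, and all of these except the first row are inner. Moreover, some row has two neighbours, so some ordering has at least one inner row. It remains to note that $\max\{1,x-1\}\geq x/2$.
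\end{proof}

\begin{proof}[Proof of Theorem \ref{dejong} (b)]
Put $\eps:=\abs{\E[F^4]-3}+\rho$ and $\delta_*:=\max_q\delta(a_q)$. By enlarging $C$ we may assume that $\eps$ is as small as we like. Proposition \ref{fourth} then gives $\delta_*\leq C\eps^{1/4}\leq1$.

For $m\geq3$, the $m$-th cumulant $\kappa_m(F)$ is a sum of values of connected diagrams. There are $p^m$ choices for the degrees of the rows, and at most $(pm)!$ diagrams for each choice. For each diagram,
\[\prod_B\abs BK_{\abs B}\leq(2D)^{pm}\bigl((pm)!\bigr)^\gamma.\]
Using $(pm)!\leq p^{pm}(m!)^p$ together with Lemmas \ref{network} and \ref{inner}, we obtain
\[\abs{\kappa_m(F)}\leq(m!)^{p(\gamma+1)}\bigl(C\delta_*^{1/(2p+2)}\bigr)^m\leq(m!)^{1+\gamma'}\Theta^{-(m-2)}.\]
Here $C$ does not depend on $m$, $\gamma':=p(\gamma+1)-1$, and $\Theta^{-1}:=C\delta_*^{1/(2p+2)}\leq1$.

By \cite[Corollary 2.1]{SS91}, a normalized variable whose cumulants of all orders $m\geq3$ satisfy this bound has $d_\K(F,Z)\leq C_{\gamma'}\Theta^{-1/(1+2\gamma')}$. The right-hand side is at most $C\eps^\alpha$.
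\end{proof}

\section{A proof of Proposition \ref{examples}}\label{secex}

\subsection{Summability of cumulants}
Let $i_1,\dotsc,i_m\in T$, and suppose that their sites have $\ell^\infty$-diameter $\ell\geq1$. In some coordinate direction there is a gap of width at least $\ell/m$ which splits the indices into two nonempty groups.

The cumulant is the sum, over the partitions $\pi$ of $\{1,\dotsc,m\}$, of $(-1)^{\abs\pi-1}(\abs\pi-1)!$ times a product of moments. If each moment is replaced by the product of the moments of its parts in the two groups, we obtain the cumulant of two independent groups, which is zero. All moments lie in $[0,1]$, and a product of the $Y_i$ is either zero or an admissible monomial. So by (ii), the replacement changes each product by at most $mD^me^{-\ell/(Dm)}$. Since $\sum_\pi(\abs\pi-1)!\leq m^m$, we get
\[\abs{\cum(Y_{i_1},\dotsc,Y_{i_m})}\leq m^{m+1}D^me^{-\ell/(Dm)}.\]
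This bound also holds for $\ell=0$.

For fixed $i_1$, there are at most $r^m(2\ell+1)^{dm}$ tuples of diameter $\ell$. Moreover,
\[\sum_{\ell\geq0}(2\ell+1)^{dm}e^{-\ell/(Dm)}\leq C^mm^{2dm}.\]
Since $m^m\leq e^mm!$, condition (A1) holds with $K_m\leq C^m(m!)^{2d+1}$.

\subsection{Nondegeneracy}
Let $F=\sum_{\abs M=p}a_MY^M$ be a finite sum, and let $H$ be a finite sum of functions of at most $p-1$ coordinates. We have to bound $\E[(F-H)^2]$ from below.

Fix a finite set $S\subseteq V$ whose connected components $U$ have at most $p$ sites each, and condition on $(X_k)_{k\notin S}$. By (i), the components become independent. By (A3), every configuration on a component has conditional probability at least $\eta^p$.

Let $J_j^U$ be the projection onto the $j$-th Hoeffding space of the conditional law on $U$. The admissible monomials on $U$ are linearly independent. Comparing the conditional law with counting measure, we find $c=c(p,r,\eta)\in(0,1]$ such that
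\begin{equation}\label{local}
\Bigl\lVert J_j^U\sum_{\abs N=j}b_NY^N\Bigr\rVert_2^2\geq c\sum_{\abs N=j}b_N^2,\qquad 1\leq j\leq p,
\end{equation}
where $N$ runs through the admissible sets on $U$.

The projections $\bigotimes_UJ^U_{j_U}$ with $\sum_Uj_U=p$ are mutually orthogonal, and they annihilate $H$. Such a projection also annihilates $Y^M$, unless $M$ has exactly $j_U$ sites in each $U$. On the span of the remaining monomials it acts as a tensor product of at most $p$ of the maps in \eqref{local}. Summing over $(j_U)$ and taking expectations, we obtain
\begin{equation}\label{onS}
\E\bigl[(F-H)^2\bigr]\geq c^p\sum_{M:\ \text{all sites of }M\text{ lie in }S}a_M^2.
\end{equation}

Now select each site that occurs in $F$ independently with probability $1/2$. Let $S$ be the union of those components of the selected set that have at most $p$ sites. The sites of a given $M$ lie in $S$ whenever all of them are selected and none of their other neighbours is. This has probability at least $2^{-p(2d+1)}$. Averaging \eqref{onS} over $S$ gives (A2) with $c_p=c^p\,2^{-p(2d+1)}$.\qed

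\begin{thebibliography}{FKMW18}

\bibitem[ABF87]{ABF87} M. Aizenman, D.~J. Barsky and R. Fern\'andez. The phase transition in a general class of Ising-type models is sharp. \textit{J. Stat. Phys.} 47 (1987).

\bibitem[CW01]{CW01} A. Carbery and J. Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \textit{Math. Res. Lett.} 8 (2001).

\bibitem[DF19]{DF19} J. Dousse and V. F\'eray. Weighted dependency graphs and the Ising model. \textit{Ann. Inst. Henri Poincar\'e D} 6 (2019).

\bibitem[DGR20]{DGR20} H. Duminil-Copin, S. Goswami and A. Raoufi. Exponential decay of truncated correlations for the Ising model in any dimension for all but the critical temperature. \textit{Comm. Math. Phys.} 374 (2020).

\bibitem[dJ90]{deJo90} P. de Jong. A central limit theorem for generalized multilinear forms. \textit{J. Multivariate Anal.} 34 (1990).

\bibitem[D\"ob24]{Doe24} C. D\"obler. The Berry--Esseen bound in de Jong's CLT. \textit{Statist. Probab. Lett.} 215 (2024).

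\bibitem[D\"ob26]{Doe26} C. D\"obler. On the Malliavin calculus on product spaces and an infinite de Jong theorem. arXiv:2609.15725 (2026).

\bibitem[DP17]{DP17} C. D\"obler and G. Peccati. Quantitative de Jong theorems in any dimension. \textit{Electron. J. Probab.} 22 (2017).

\bibitem[DS14]{DS14} A. De and R.~A. Servedio. Efficient deterministic approximate counting for low-degree polynomial threshold functions. In \textit{Proceedings of STOC} (2014).

\bibitem[FKMW18]{FKMW18} Y. Filmus, G. Kindler, E. Mossel and K. Wimmer. Invariance principle on the slice. \textit{ACM Trans. Comput. Theory} 10 (2018).

\bibitem[FL99]{FL99} Y. Fan and Q. Li. Central limit theorem for degenerate $U$-statistics of absolutely regular processes with applications to model specification testing. \textit{J. Nonparametr. Stat.} 10 (1999).

\bibitem[FM19]{FM19} Y. Filmus and E. Mossel. Harmonicity and invariance on slices of the Boolean cube. \textit{Probab. Theory Related Fields} 175 (2019).

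\bibitem[GS86]{GS86} L. Giraitis and D. Surgailis. Multivariate Appell polynomials and the central limit theorem. In \textit{Dependence in Probability and Statistics}, Birkh\"auser (1986).

\bibitem[HMP23]{HMP23} R. Herry, D. Malicet and G. Poly. Limit distributions for polynomials with independent and identically distributed entries. Preprint (2023).

\bibitem[HW04]{HW04} T. Hsing and W.~B. Wu. On weighted $U$-statistics for stationary processes. \textit{Ann. Probab.} 32 (2004).

\bibitem[Kan17]{Kan17} D. Kane. A structure theorem for poorly anticoncentrated polynomials of Gaussians and applications to the study of polynomial threshold functions. \textit{Ann. Probab.} 45 (2017).

\bibitem[MOO10]{MOO10} E. Mossel, R. O'Donnell and K. Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. \textit{Ann. of Math.} 171 (2010).

\bibitem[MZ26]{MZ26} D. Milesis and G. Zheng. Gamma approximation and Poisson--Gaussian invariance principle on Poisson chaos. arXiv:2609.02136 (2026).

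\bibitem[NP12]{NP12} I. Nourdin and G. Peccati. \textit{Normal Approximations with Malliavin Calculus}. Cambridge University Press (2012).

\bibitem[NPR10]{NPR10} I. Nourdin, G. Peccati and G. Reinert. Invariance principles for homogeneous sums: universality of Gaussian Wiener chaos. \textit{Ann. Probab.} 38 (2010).

\bibitem[NuP05]{NuPe05} D. Nualart and G. Peccati. Central limit theorems for sequences of multiple stochastic integrals. \textit{Ann. Probab.} 33 (2005).

\bibitem[PT05]{PT05} G. Peccati and C.~A. Tudor. Gaussian limits for vector-valued multiple stochastic integrals. In \textit{S\'eminaire de Probabilit\'es XXXVIII}, Springer (2005).

\bibitem[Rot79]{Rot79} V.~I. Rotar'. Limit theorems for polylinear forms. \textit{J. Multivariate Anal.} 9 (1979).

\bibitem[SS91]{SS91} L. Saulis and V.~A. Statulevi\v{c}ius. \textit{Limit Theorems for Large Deviations}. Kluwer (1991).

\bibitem[ST16]{ST16} M. Schulte and C. Th\"ale. Cumulants on Wiener chaos: moderate deviations and the fourth moment theorem. \textit{J. Funct. Anal.} 270 (2016).

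\bibitem[Zhe26]{Zhe26} G. Zheng. Four-moment criteria for Poisson convergence on Poisson and Rademacher chaoses. arXiv:2608.12451 (2026).

\end{thebibliography}

\end{document}
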